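\documentclass[reprint,nofootinbib,amsmath,amssymb,aps,pra]{revtex4-1}
\usepackage{hyperref}
\newcommand{\Hh}{\hat{\mathcal H}}
\newcommand{\sess}{\sigma_{\rm ess}}
\newcommand{\OO}{\mathcal O}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\allowdisplaybreaks

\begin{document}

\title{Energy spectra of quantum ghosts:
Generic denseness and discreteness without integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine where the energy levels of a class of classically stable, integrable polynomial ghost models accumulate. For almost all couplings, the eigenvalues are dense in the real line. Dense and sparse spectra are divided by a sharp threshold in the degree of the odd part of the separated potential. On the sparse side, we prove that the Hamiltonian controls a power of the distance from the origin, although it is unbounded in both directions. A purely discrete spectrum then survives arbitrary additional interactions up to an optimal growth rate, and position moments stay bounded for all times. Neither property requires integrability.
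\end{abstract}

\maketitle

\noindent\textbf{Introduction.}
A ghost, i.e., a degree of freedom whose kinetic energy is negative, can compensate any excitation of an ordinary degree of freedom. Highly excited states may thus carry little total energy. This suggests runaway motion~\cite{Woodard} and a continuous or dense energy spectrum, the latter being familiar from decoupled oscillators with incommensurate frequencies~\cite{Smilga}. Integrable models show that runaway can be avoided, both classically~\cite{DMV,DHMV} and after quantisation~\cite{Vacuum,EP}. These proofs all rest on a second conserved quantity.

The work closest to ours is that of Deffayet, Fathe Jalali, Held, Mukohyama and Vikman~\cite{Source}. They separated the Schr\"odinger equation for the polynomial models of~\cite{DHMV} and found, by a Wentzel--Kramers--Brillouin (WKB) argument, tuned couplings for which the spectrum has one accumulation point or none. They left two questions open: What happens for generic couplings? Does a discrete spectrum persist without integrability? Quantum stability of non-integrable coupled oscillators has been explored semiclassically and numerically~\cite{Gross,Vacuum,MN}, with evidence for long but finite times.

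In this letter we answer both questions. We consider
\begin{align}
 \Hh=-\frac{\hbar^2}{2}\left(\partial_x^2-\partial_y^2\right)+V(x,y)
 \label{eq:H}
\end{align}
on $L^2(\mathbb R^2,dx\,dy)$, initially defined on $C_c^\infty(\mathbb R^2)$. Its essential spectrum $\sess$ consists of the accumulation points of the spectrum and the eigenvalues of infinite multiplicity. We first obtain $\sess$ for the polynomial models, see Tab.~\ref{tab}. The result covers every degree and, up to a null set in the last row, all couplings. We then add an interaction $W(x,y)$, restricted only by its growth, and prove that $\sess$ remains empty.

Below, $c$ and $C$ denote positive constants which may depend on $\hbar$ and the couplings and may change from line to line.

\begin{table}[b]
\caption{\label{tab}Essential spectrum of the models in Eq.~\eqref{eq:V}. Here $N$ is the degree of $P$, $p_*$ is the degree of its odd part, and $\nu$ is given in Eq.~\eqref{eq:nu}. Rows (i) and (ii) were identified in~\cite{Source} and are sharpened below. The other rows are new.}
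\begin{ruledtabular}
\begin{tabular}{llll}
 & condition & $\sess$ & couplings\\ \hline
(i) & $p_*=1$ & $\{a_1\}$ & all\\
(ii) & $1<p_*<N/2$ & empty & all\\
(iii) & $p_*=N/2$, $\nu\notin\mathbb Z$ & empty & all\\
(iv) & $p_*=N/2$, $\nu\in\mathbb Z$ & at most one point & all\\
(v) & $p_*=N/2+1$ & $\mathbb R$ & all\\
(vi) & $p_*>N/2+1$ & $\mathbb R$ & almost all
\end{tabular}
\end{ruledtabular}
\end{table}

\head{Global separable coordinates.}
The coordinates of~\cite{Source} extend to a diffeomorphism of the whole plane,
\begin{align}
 x\pm y=\sinh(\alpha\pm\beta)\;,\qquad(\alpha,\beta)\in\mathbb R^2\;,
\end{align}
so all parity sectors can be treated at once. We set $w_+=\frac12\cosh2\alpha$, $w_-=\frac12\cosh2\beta$ and $\rho=w_++w_-$. Then $dx\,dy=\rho\,d\alpha\,d\beta$, $\partial_x^2-\partial_y^2=\rho^{-1}(\partial_\alpha^2-\partial_\beta^2)$, and
\begin{align}
 w_+-w_-&=x^2-y^2\;,\quad 4w_+w_-=1+2(x^2+y^2)\;,\notag\\
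 \rho^2&=1+2(x^2+y^2)+(x^2-y^2)^2\;.
 \label{eq:rho}
\end{align}
The polynomial potentials of~\cite{DHMV,Source} read
\begin{align}
 V=\frac{P(w_+)-P(-w_-)}{\rho}\;,\qquad P(w)=\sum_{i=1}^Na_iw^i\;.
 \label{eq:V}
\end{align}
The couplings $\mathcal C_k$ of~\cite{Source} are related to ours by
\begin{align}
 a_i=\sum_{k=i}^N\binom ki\left(-\tfrac12\right)^{k-i}\mathcal C_k\;.
\end{align}
We take $N\geqslant4$ even and $a_N>0$, so that the classical stability conditions hold. (The case $N=2$ describes decoupled oscillators.) Let $p_*$ be the largest odd $i\geqslant3$ with $a_i\neq0$, and let $p_*=1$ if there is none. This agrees with the index $p_*$ of~\cite{Source}.

\head{Self-adjointness and completeness.}
To identify $\sess$, we need to know that the separated solutions exhaust the spectrum. As in~\cite{Vacuum}, we use a positive conserved operator. With $\hat h_+=-\frac{\hbar^2}{2}\partial_\alpha^2+P(w_+)$ and $\hat h_-=-\frac{\hbar^2}{2}\partial_\beta^2+P(-w_-)$, we have $\Hh=\rho^{-1}(\hat h_+-\hat h_-)$. We define $\hat M=\rho^{-1}(w_-\hat h_++w_+\hat h_-)$, such that
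\begin{align}
 \hat h_\pm=\hat M\pm w_\pm\Hh\;.
 \label{eq:hpm}
\end{align}
Since $\hat h_\pm$ commutes with $\hat h_\mp$ and $w_\mp$,
\begin{align}
 \rho\Hh\hat M=\hat h_+(\hat h_-{+}w_-\Hh)-\hat h_-(\hat h_+{-}w_+\Hh)=\rho\hat M\Hh
\end{align}
on $C_c^\infty$. The quadratic form of $\hat M$ is
\begin{align}
 \frac{\hbar^2}{2}\!\int\!\left(w_-|\partial_\alpha\Psi|^2+w_+|\partial_\beta\Psi|^2\right)d\alpha\,d\beta+\langle\Psi,U\Psi\rangle\;,
\end{align}
with $U=[w_-P(w_+)+w_+P(-w_-)]/\rho$. From $w_\pm\geqslant\frac12$ we get $U\geqslant c\rho^{N-1}-C$, while $|V|\leqslant C\rho^{N-1}$. Adding a large constant to $\hat M$ thus gives an elliptic operator $\hat L\geqslant1$ with positive potential and $\pm\Hh\leqslant C\hat L$ as forms.

On a complete Riemannian manifold with a smooth positive measure, every power of a Schr\"odinger operator with smooth non-negative potential is essentially self-adjoint on $C_c^\infty$~\cite{Chernoff}. This applies to $\hat L$, whose metric $\rho\,(d\alpha^2/w_-+d\beta^2/w_+)$ dominates the Euclidean one. Since $U\to\infty$, Rellich's theorem shows that $\hat L^{-1}$ is compact.

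The form bound defines a bounded self-adjoint $\hat X$ by $\langle\Phi,\Hh\Psi\rangle=\langle\hat L^{1/2}\Phi,\hat X\hat L^{1/2}\Psi\rangle$. The commutation relation says that $[\hat X,\hat L^{-1}]$ has vanishing matrix elements on $\hat L^{3/2}C_c^\infty$, which is dense because $\hat L^2C_c^\infty$ is. Hence $\hat X$ and $\hat L$ share an orthonormal eigenbasis, and $\Hh=\hat X\hat L$ on $C_c^\infty$. In particular $\|\Hh\Psi\|\leqslant C\|\hat L\Psi\|$, so this is also an eigenbasis of the closure of $\Hh$. Therefore $\Hh$ is essentially self-adjoint.

The basis vectors are smooth, by ellipticity. By Eq.~\eqref{eq:hpm}, a joint eigenvector of $\Hh$ and $\hat M$ with eigenvalues $E$ and $\mu$ obeys the two separated equations
\begin{align}
 (\hat h_\pm\mp Ew_\pm)\Psi=\mu\Psi\;.
 \label{eq:sep}
\end{align}
On $L^2(\mathbb R)$, the operators on the left have simple eigenvalues $\mu^\pm_m(E)$, labelled by the number of nodes $m\geqslant0$. As $\rho\geqslant1$, $\Psi$ is square integrable along almost every coordinate line. It is thus a product $\phi_m(\alpha)\chi_n(\beta)$ of eigenfunctions, with
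\begin{align}
 \Delta_{mn}(E)\equiv\mu_m^+(E)-\mu_n^-(E)=0\;.
\end{align}
Conversely, each such product is normalisable and hence a joint eigenvector. As observed in~\cite{Source}, the Hellmann--Feynman theorem gives $\Delta_{mn}'=-\langle w_+\rangle-\langle w_-\rangle\leqslant-1$. Each pair $(m,n)$ therefore yields exactly one level $(E_{mn},\mu_{mn})$.

These levels form a complete list, and only finitely many $\mu_{mn}$ lie below any bound. Thus $\bar E\in\sess$ if and only if $E_{mn}\to\bar E$ along a sequence with $\mu_{mn}\to\infty$.

\head{Uniform quantisation conditions.}
Following~\cite{Source}, we compare two WKB actions. We need error bounds which hold for growing energies. We write $\mu=a_NR^N$ with $R$ large and allow $|E|\leqslant R^{N/2}$. Let $\theta$ stand for $\alpha$ or $\beta$, and define
\begin{align}
 \varepsilon=\frac1{2R}\;,\quad s=\varepsilon\cosh2\theta\;,\quad b_i=\frac{a_i-E\delta_{i1}}{a_NR^{N-i}}
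\end{align}
for $1\leqslant i<N$, so that $b=\OO(1/R)$. With the upper sign, Eq.~\eqref{eq:sep} becomes $\psi''=\Omega^2F\psi$, where
\begin{align}
 \Omega=\frac{\sqrt{2\mu}}{\hbar}\;,\qquad F=s^N+\sum_{i<N}b_is^i-1\;.
\end{align}
For the lower sign, $b_i$ is replaced by $\bar b_i=(-1)^ib_i$. On $\theta\geqslant0$, $F$ has a single simple zero $\theta_0$, at which $s=s_0(b)\to1$. The actions are
\begin{align}
 S_\pm(R,E)=2\sqrt{2\mu}\int_0^{\theta_0}\sqrt{-F}\,d\theta\;.
\end{align}

Define the increasing function $\zeta(\theta)$ by $\zeta\zeta'^2=F$ and $\zeta(\theta_0)=0$, and let $z=\Omega^{2/3}\zeta$. Olver's theorem~\cite{Olver} states that the decaying solution is $\psi=\zeta'^{-1/2}Y(z)$, where $Y-\Ai$ and $Y'-\Ai'$ are bounded by $C(e^{C\mathcal V/\Omega}-1)$ times the envelopes of $\Ai$ and $\Ai'$. Here $C$ is absolute and
\begin{align}
 \mathcal V=\int_0^\infty\left||F|^{-\frac14}\big(|F|^{-\frac14}\big)''-\frac{5|F|^{1/2}}{16|\zeta|^3}\right|d\theta\;.
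\end{align}

To see that $\mathcal V$ is uniformly bounded, put $t=\theta-\theta_0$. As $R\to\infty$, $F\to e^{2Nt}-1$ locally uniformly in complex $t$. On $|t|\leqslant1$, $\zeta$ therefore converges with all derivatives. There the integrand, which equals $|\zeta|^{-1/2}\zeta'^{-1/2}|(\zeta'^{-1/2})''|$, is $\OO(|t|^{-1/2})$. On $|t|\geqslant1$, the second term contributes $\frac5{16}\int|\zeta|^{-5/2}d\zeta\leqslant C$. For $t\leqslant-1$, we have $|F|\geqslant c$ and $F',F''=\OO(s)=\OO(e^{2t})$. For $t\geqslant1$, we have $F\geqslant ce^{2Nt}$ and $F',F''=\OO(F)$. The first term is thus uniformly integrable on both sides.

Now follow the polar angle of $(Y,\,Y'/\max(1,|z|)^{1/2})$ continuously from $\theta_0$ down to $0$. It starts in $(-\frac\pi2,0)$ and stays within $\OO(1/\Omega)$ of the same angle for $\Ai$. At $\theta=0$ we have $\frac23|z|^{3/2}=S_\pm/2\hbar\geqslant c\,\Omega$. By the Airy asymptotics, the final angle is $S_\pm/2\hbar-\frac\pi4+\OO(1/\Omega)$.

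On the other hand, the angle passes upwards through $\frac\pi2$ modulo $\pi$ at each node, and there are no nodes beyond $\theta_0$. At $\theta=0$, odd eigenfunctions obey $Y=0$ and even ones obey $Y'=-Y/4z$. For the $m$-th eigenfunction, the final angle is thus $m\frac\pi2+\OO(1/\Omega)$. We conclude that
\begin{align}
 S_\pm=\pi\hbar\left(m+\tfrac12\right)+\OO(R^{-N/2})\quad\text{at}\quad\mu=\mu_m^\pm(E)\;.
 \label{eq:BS}
\end{align}
With $\Delta S=S_+-S_-$, every level in our range of $E$ obeys
\begin{align}
 \Delta S=\pi\hbar\,(m-n)+\OO(R^{-N/2})\;.
 \label{eq:match}
\end{align}

\head{Convergent expansion of the actions.}
In terms of $s$, we have $S_+=\sqrt{2\mu}\,I(b,\varepsilon)$ and $S_-=\sqrt{2\mu}\,I(\bar b,\varepsilon)$, with $I=\int_\varepsilon^{s_0}\sqrt{-F}\,(s^2-\varepsilon^2)^{-1/2}ds$. We claim that
\begin{align}
 I=A(b,\varepsilon)\log(1/\varepsilon)+B(b,\varepsilon)\;,
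 \label{eq:I}
\end{align}
where $A$ and $B$ are analytic near $(0,0)$ and even in $\varepsilon$, with $A(b,0)=1$ and $A(\bar b,\varepsilon)=A(b,\varepsilon)$.

The range $s\geqslant\frac12$ contributes an analytic function of $(b,\varepsilon^2)$, as one sees by mapping $[\frac12,s_0(b)]$ linearly to $[0,1]$. For $s\leqslant\frac12$ we expand $\sqrt{-F}=\sum_lc_l(b)s^l$, where $c_0=1$ and $|c_l|\leqslant C(4/3)^l$ for small complex $b$. The integrals $J_l=\int_\varepsilon^{1/2}s^l(s^2-\varepsilon^2)^{-1/2}ds$ obey
\begin{align}
 J_1&=\sqrt{\tfrac14-\varepsilon^2}\;,\qquad J_0=\log(1/\varepsilon)+\log(\tfrac12+J_1)\;,\notag\\
 lJ_l&=2^{1-l}J_1+(l-1)\,\varepsilon^2J_{l-2}\;.
\end{align}
By induction, $J_l=\gamma_l\varepsilon^lJ_0+k_l(\varepsilon)$. Here $0\leqslant\gamma_l\leqslant1$ vanishes for odd $l$, and $k_l$ is even and analytic with $|k_l|\leqslant2^{1-l}$ for complex $|\varepsilon|\leqslant\frac14$. The sum over $l$ converges and gives $A=\sum_l\gamma_lc_l\varepsilon^l$. Since $c_l(\bar b)=(-1)^lc_l(b)$, the claim follows.

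The logarithm thus cancels in $\Delta S$. What remains is
\begin{align}
 B(b,\varepsilon)-B(\bar b,\varepsilon)=\sum_{{\rm odd}\;i}b_iD_i(b,\varepsilon)\;,
 \label{eq:D}
\end{align}
with analytic $D_i$, even in $\varepsilon$, and $D_i(0,0)=2\partial_{b_i}B(0,0)$. Differentiating $I$ at $b=0$ and letting $\varepsilon\to0$ evaluates these constants. In terms of
\begin{align}
 K_i=\sqrt{\frac2{a_N}}\int_0^1\frac{s^{i-1}\,ds}{\sqrt{1-s^N}}>0\;,
\end{align}
we obtain, uniformly for $|E|\leqslant R^{N/2}$,
\begin{align}
 \Delta S&=-\!\sum_{{\rm odd}\;i}(a_i-E\delta_{i1})R^{i-\frac N2}\left[K_i+\OO(\tfrac1R)\right],
 \label{eq:key}\\
 \partial_ES_\pm&=\pm\tfrac12R^{1-\frac N2}\left[K_1+o(1)\right].
 \label{eq:dE}
\end{align}
For fixed $E$, Eqs.~\eqref{eq:I} and~\eqref{eq:D} may also be differentiated in $R$. Writing $\asymp$ for equality up to bounded positive factors, this gives
\begin{align}
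 \partial_RS_\pm\asymp R^{\frac N2-1}\log R\;,\quad\partial_R\Delta S=\OO(R^{p_*-\frac N2-1})\;.
 \label{eq:dR}
\end{align}

We can now give a sufficient condition for $\bar E\in\sess$. Suppose that along some sequence $R\to\infty$ there are integers $m,n$ with
\begin{align}
 S_+(R,\bar E)&=\pi\hbar\left(m+\tfrac12\right),\notag\\
 \Delta S(R,\bar E)&=\pi\hbar\,(m-n)+o(R^{1-N/2})\;.
 \label{eq:crit}
\end{align}
Then $m,n\to\infty$. Fix $\delta>0$ and let $E=\bar E+\delta$. By Eq.~\eqref{eq:dE}, $S_+(R,E)$ eventually exceeds $\pi\hbar(m+\frac12)$ by $c\delta R^{1-N/2}$, and $S_-(R,E)$ falls short of $\pi\hbar(n+\frac12)$ by as much. This margin dominates the error in Eq.~\eqref{eq:BS}. Each action increases with $R$, also after adding or subtracting $CR^{-N/2}$. Hence $\mu_m^+(E)<a_NR^N<\mu_n^-(E)$, i.e., $\Delta_{mn}(\bar E+\delta)<0$. In the same way, $\Delta_{mn}(\bar E-\delta)>0$. So Eq.~\eqref{eq:crit} implies $E_{mn}\to\bar E$ and $\bar E\in\sess$.

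\head{Sparse spectra.}
For $p_*\leqslant N/2$, the action difference has a finite limit at fixed $E$. It vanishes for $p_*<N/2$. For $p_*=N/2$, we use $K_{N/2}=\sqrt{2/a_N}\,\pi/N$ to write it as $-\pi\hbar\nu$, with
\begin{align}
 \nu=\frac{a_{N/2}}{N\hbar}\sqrt{\frac2{a_N}}\;.
 \label{eq:nu}
\end{align}
If $p_*>1$ and $|E|\leqslant cR^{p_*-1}$, Eq.~\eqref{eq:key} reduces to
\begin{align}
 \Delta S=-R^{p_*-\frac N2}\left[a_{p_*}K_{p_*}-\frac{K_1E}{R^{p_*-1}}+\OO(\tfrac1R)\right].
 \label{eq:bracket}
\end{align}
There are four cases.
\begin{itemize}
\item[(i)] \textbf{Exact degeneracy.}
If $p_*=1$, then $P(w)-a_1w$ is even. The two separated operators coincide at $E=a_1$, so $E_{mm}=a_1$ for \emph{every} $m$. For bounded $E$ and large $R$, Eq.~\eqref{eq:match} forces $m=n$. Thus $\sess=\{a_1\}$, and $a_1$ is an isolated eigenvalue of infinite multiplicity.\footnote{The value $a_1$ is the point $E_\star$ of~\cite{Source}. In particular $E_{00}=E_\star$ holds exactly in case (i), at variance with the numerical remark made there.}

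\item[(ii)] \textbf{Below threshold.}
If $1<p_*<N/2$, a level with large $R$ and $|E|\leqslant cR^{p_*-1}$ has small $\Delta S$, hence $m=n$. By Eq.~\eqref{eq:match}, the bracket in Eq.~\eqref{eq:bracket} is then $\OO(R^{-p_*})$. This is impossible once $cK_1<|a_{p_*}|K_{p_*}$.

\item[(iii)] \textbf{Non-resonant threshold.}
If $p_*=N/2$ and $\nu\notin\mathbb Z$, such a level has $|\Delta S+\pi\hbar\nu|\leqslant cK_1+o(1)$. This contradicts Eq.~\eqref{eq:match} once $cK_1<\pi\hbar\dist(\nu,\mathbb Z)$.

\item[(iv)] \textbf{Resonant threshold.}
If $p_*=N/2$ and $\nu\in\mathbb Z$, expand $\Delta S(R,0)=-\pi\hbar\nu+\sum_{l\geqslant1}d_lR^{-l}$. Levels with bounded $E$ and large $R$ have $n-m=\nu$. By Eqs.~\eqref{eq:match} and~\eqref{eq:dE}, they obey $K_1E=-\sum_ld_lR^{N/2-1-l}+o(1)$. Thus $\sess$ is empty if $d_l\neq0$ for some $l<N/2-1$. Otherwise the only candidate is $\bar E=-d_{N/2-1}/K_1$. It satisfies Eq.~\eqref{eq:crit} with $n=m+\nu$, so $\sess=\{\bar E\}$.
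\end{itemize}
In cases (ii) and (iii), we have shown that all but finitely many levels satisfy
\begin{align}
 |E_{mn}|\geqslant c\,\mu_{mn}^{(p_*-1)/N}\;.
 \label{eq:gap}
\end{align}
In particular, $\sess$ is empty and $\Hh$ has compact resolvent. The rate in Eq.~\eqref{eq:gap} will later allow us to drop integrability.

\head{Denseness for generic couplings.}
Now let $d=p_*-N/2\geqslant1$ and fix any $\bar E$. By Eq.~\eqref{eq:D}, $\Delta S$ equals $R^d$ times an analytic function of $1/R$ which does not vanish at $1/R=0$. For each large integer $j$, the equation $|\Delta S|=\pi\hbar j$ thus has a unique large solution $R_j\asymp j^{1/d}$. We define
\begin{align}
 G_j=\frac{S_+(R_j,\bar E)}{\pi\hbar}-\frac12\;,\qquad g_j=\dist(G_j,\mathbb Z)\;.
\end{align}
By Eq.~\eqref{eq:dR}, shifting $R_j$ by $\OO(g_jR^{1-N/2}/\log R)$ achieves the first line of Eq.~\eqref{eq:crit}. The shift changes $\Delta S$ by $\OO(g_jR^{d-1}R^{1-N/2}/\log R)$. The second line then holds whenever $g_jR_j^{d-1}$ stays bounded. Hence $\bar E\in\sess$ if
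\begin{align}
 g_j\leqslant j^{-1+1/d}\quad\text{for infinitely many }j\;.
 \label{eq:target}
\end{align}
For $d=1$, this condition is automatic.

For $d\geqslant2$, we use the second-moment method of metric number theory~\cite{Harman}. We vary $a_N$ and $a_{p_*}$, keeping the sign of $a_{p_*}$, all other $a_i$ and $\hbar$ fixed. Let $r=(\pi\hbar j)^{1/d}$. By the analytic inverse function theorem, $R_j/r$ is analytic in $1/r$ and in the couplings, with limit $Z=|a_{p_*}K_{p_*}|^{-1/d}$. Inserting this into Eq.~\eqref{eq:I} gives
\begin{align}
 G_j&=r^{N/2}\left[\xi\log r+\eta+e(r)\right],\label{eq:G}\\
 \xi&=\frac{\sqrt{2a_N}}{\pi\hbar}Z^{N/2}\;,\qquad\eta=\xi\left[\log(2Z)+B(0,0)\right].\notag
\end{align}
The remainder is $e=(e_1\log r+e_2)/r$, with $e_{1,2}$ analytic in $1/r$ and in the couplings. The number $B(0,0)$ depends only on $N$. From $(\xi,\eta)$ one therefore recovers $Z$, then $a_N$, then $|a_{p_*}|$, and we may use $(\xi,\eta)$ as analytic coordinates on the two couplings. Fix a closed disc $\mathcal K$ in the half plane $\xi>0$. Both $e$ and $r\partial_re$ are $\OO(r^{-1}\log r)$ in $C^1(\mathcal K)$.

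The logarithm in Eq.~\eqref{eq:G} makes different $G_j$ nearly independent. For $j'>j$, with corresponding $r'>r$, set
\begin{align}
 \tilde\xi&=\xi+\frac{e(r')-e(r)}{\log(r'/r)}\;,\notag\\
 \tilde\eta&=\eta+e(r)-(\tilde\xi-\xi)\log r\;.
\end{align}
The quotient is an average of $r\partial_re$ over $[r,r']$. Hence $(\xi,\eta)\mapsto(\tilde\xi,\tilde\eta)$ differs from the identity by $\OO(r^{-1}\log^2r)$ in $C^1(\mathcal K)$, uniformly in $j'$. For large $j$, this map is injective with Jacobian $1+o(1)$. Its image lies between two discs, concentric with $\mathcal K$, whose radii tend to that of $\mathcal K$. In the new variables, both functions are exactly linear:
\begin{align}
 G_j=r^{\frac N2}(\tilde\xi\log r+\tilde\eta)\;,\quad G_{j'}=r'^{\frac N2}(\tilde\xi\log r'+\tilde\eta)\;.
\end{align}

The lines $G_j\in\mathbb Z$ and $G_{j'}\in\mathbb Z$ tile the plane by parallelograms. Since $\log(r'/r)\geqslant1/(2dj)$, their diameter is $\OO(jr^{-N/2}\log r)=\OO(r^{p_*-N}\log r)$. This tends to zero because $p_*<N$. Let $\mathcal E_j$ be the event $g_j\leqslant1/j$. In each parallelogram, $\mathcal E_j$ occupies the fraction $2/j$ and $\mathcal E_j\cap\mathcal E_{j'}$ the fraction $4/(jj')$. The parallelograms which meet the boundary of the image have total area $o(1)$. For the normalised area $\mathbb P$ on $\mathcal K$, we obtain
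\begin{align}
 \mathbb P(\mathcal E_j)=\frac{2+o(1)}{j}\;,\qquad\mathbb P(\mathcal E_j\cap\mathcal E_{j'})=\frac{4+o(1)}{jj'}
 \label{eq:indep}
\end{align}
as $j\to\infty$, uniformly in $j'>j$.

If $\sum_j\mathbb P(\mathcal E_j)$ diverges, the Kochen--Stone lemma~\cite{KS} states that infinitely many $\mathcal E_j$ occur with probability at least
\begin{align}
 \limsup_{J\to\infty}\frac{\big(\sum_{j\leqslant J}\mathbb P(\mathcal E_j)\big)^2}{\sum_{j,j'\leqslant J}\mathbb P(\mathcal E_j\cap\mathcal E_{j'})}\;.
\end{align}
By Eq.~\eqref{eq:indep}, the sum diverges and this limit equals one. Thus Eq.~\eqref{eq:target} holds almost everywhere in $\mathcal K$. We apply this to countably many discs covering the half plane and to all rational $\bar E$. As $\sess$ is closed, it equals $\mathbb R$ for almost all $(a_N,a_{p_*})$.

Finally, each $E_{mn}$ is continuous in the couplings, by the min--max principle and $\Delta_{mn}'\leqslant-1$. Having a level in a given open rational interval is thus an open condition. The couplings with dense spectrum form a countable intersection of open sets. This set is measurable, so Fubini's theorem restores the remaining couplings. We arrive at the last two cases.
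\begin{itemize}
\item[(v)] \textbf{Denseness for all couplings.}
If $p_*=N/2+1$, the eigenvalues are dense in $\mathbb R$.
\item[(vi)] \textbf{Denseness for almost all couplings.}
For each $\hbar$ and each $p_*>N/2+1$, the eigenvalues are dense in $\mathbb R$ for a residual set of full Lebesgue measure among the couplings with that $p_*$.
\end{itemize}
Off the hyperplane $\mathcal C_{N-1}=\frac N2\mathcal C_N$, we have $p_*=N-1$. At every even $N\geqslant4$, almost every model therefore has a dense pure point spectrum.

At $N=4$, there is no exceptional set. The spectrum is dense if and only if $\mathcal C_3\neq2\mathcal C_4$. This includes the example $\mathcal C=(0,0,0,1)$ plotted in~\cite{Source}. By Eq.~\eqref{eq:match}, its levels accumulate along sequences with $|m-n|\to\infty$.

At $N=6$, the single tuning $\mathcal C_5=3\mathcal C_6$ gives
\begin{align}
 \nu=\frac{\mathcal C_3-2\mathcal C_4+5\mathcal C_6}{3\hbar\sqrt{2\mathcal C_6}}\;.
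\end{align}
For non-integer $\nu$ there is no accumulation, a behaviour previously found only for $N\geqslant8$. For integer $\nu$, $\sess$ is a single point, since $b_5=0$ and evenness in $\varepsilon$ imply $d_1=0$.

\head{Beyond integrability.}
We return to cases (ii) and (iii) and convert Eq.~\eqref{eq:gap} into a bound in position space. Let $\Psi\in C_c^\infty$. We integrate by parts in the measure $\rho\,d\alpha\,d\beta$, use $(\partial_\alpha^2+\partial_\beta^2)\rho=4\rho$, and drop the non-negative gradient term. This gives
\begin{align}
 {\rm Re}\langle\Psi,(\hat h_+{+}\hat h_-)\Psi\rangle&\geqslant\langle\Psi,[P(w_+){+}P(-w_-){-}\hbar^2]\Psi\rangle\notag\\
 &\geqslant c\|\rho^{N/2}\Psi\|^2-C\|\Psi\|^2\;.
\end{align}
By Eq.~\eqref{eq:hpm} and $|w_+-w_-|\leqslant\rho$, the left-hand side is at most $2\langle\Psi,\hat M\Psi\rangle+\|\rho\Psi\|\,\|\Hh\Psi\|$. Using $\rho\leqslant\rho^{N/2}$ and Young's inequality, we find
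\begin{align}
 \|\rho^{N/2}\Psi\|^2\leqslant C\left(\langle\Psi,\hat L\Psi\rangle+\|\Hh\Psi\|^2\right).
 \label{eq:weighted}
\end{align}
By closure, this extends to the domain of $\hat L$, which contains all finite sums of joint eigenvectors.

Let $\hat T=(1+\Hh^2)^{1/2}$ and $\gamma=N/(2p_*-2)>1$. In the joint eigenbasis, Eq.~\eqref{eq:gap} states that $\hat L\leqslant C\hat T^{2\gamma}$. So Eq.~\eqref{eq:weighted} gives $\|\rho^{N/2}\Psi\|\leqslant C\|\hat T^\gamma\Psi\|$ on a core of $\hat T^\gamma$, and hence on its domain.

The Heinz inequality~\cite{Heinz} concerns positive self-adjoint operators with $\|\hat Q_1\Psi\|\leqslant\|\hat Q_2\Psi\|$ on the domain of $\hat Q_2$. It states that the same bound holds between $\hat Q_1^\tau$ and $\hat Q_2^\tau$ for $0\leqslant\tau\leqslant1$. Taking $\tau=1/\gamma$, we obtain a constant $C_0$ such that
\begin{align}
 \|\rho^{\,p_*-1}\Psi\|\leqslant C_0\left(\|\Hh\Psi\|+\|\Psi\|\right)
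 \label{eq:coercive}
\end{align}
on the whole domain of $\Hh$. The second conserved operator no longer appears.

Now add any real measurable interaction which obeys
\begin{align}
 |W(x,y)|\leqslant\delta\,\rho^{\,p_*-1}+C\;,\qquad\delta<1/C_0\;.
 \label{eq:W}
\end{align}
Then $\|W\Psi\|\leqslant\delta C_0\|\Hh\Psi\|+C\|\Psi\|$. By the Kato--Rellich theorem~\cite{RS}, a symmetric perturbation with relative bound below one preserves self-adjointness, the domain and every core. Moreover, $\Hh$ and $\Hh_W=\Hh+W$ have equivalent graph norms. Their common domain embeds compactly into $L^2$, since $\Hh$ has compact resolvent. This has two consequences.
\begin{itemize}
\item[(a)] \textbf{Discrete spectrum.}
$\Hh_W$ is essentially self-adjoint on $C_c^\infty$ and has compact resolvent. Its eigenvectors are complete, and its eigenvalues have finite multiplicity and no finite accumulation point. They are unbounded in both directions, as the trial states $e^{ikx}\Psi$ and $e^{iky}\Psi$ show for $k\to\infty$.
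\item[(b)] \textbf{Stability for all times.}
The unitary evolution conserves $\|\Hh_W\Psi\|$. By Eqs.~\eqref{eq:rho} and~\eqref{eq:coercive}, every normalised initial state $\Psi_0$ with finite energy variance obeys
\begin{align}
 \sup_{t\in\mathbb R}\left\langle(x^2{+}y^2)^{p_*-1}\right\rangle_t\leqslant C\big(1+\|\Hh_W\Psi_0\|^2\big)\,.
 \label{eq:moments}
\end{align}
\end{itemize}

The growth rate in Eq.~\eqref{eq:W} is optimal for (a). Indeed, $W=-\sum_{{\rm odd}\;i\geqslant3}a_i(w_+^i+w_-^i)/\rho$ is $\OO(\rho^{p_*-1})$, and it turns the model into case (i), where $\sess$ is not empty.

Every polynomial $W$ of degree below $p_*-1$ is allowed, with coefficients of any size and without reflection symmetry. Conversely, start from \emph{any} real polynomial potential $W$ of degree $k$. Choose an odd $p_*>k+1$, set $N=2p_*+2$, and add the potential $V$ generated by $P=\epsilon\,(w^N+w^{p_*})$. Then (a) and (b) hold for every $\epsilon>0$. For two oscillators with the $x^2y^2$ coupling of~\cite{Gross,MN}, one may take $p_*=7$ and $N=16$.

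The allowed class contains classically chaotic systems. For any model in case (ii) or (iii), a smooth compactly supported $W$ can arrange that $V+W=\frac14x^4-\frac12x^2-\frac12y^2+\epsilon xy$ on a large disc. At $\epsilon=0$, there are homoclinic orbits $x=\sqrt2/\cosh t$, $y=\cos(t+t_0)$. Their Melnikov integral is $\int\dot x\,y\,dt=\sqrt2\,\pi\sin t_0/\cosh\frac\pi2$. It has simple zeros, which implies transverse homoclinic orbits and Smale horseshoes for small $\epsilon\neq0$~\cite{HM}. The quantum system nevertheless satisfies (a) and (b).

\head{Discussion.}
We have located the transition between sparse and dense spectra in the polynomial ghost models at $p_*=N/2$. The counterexamples of~\cite{Source} are exceptional within this family, since the expectation of a dense spectrum is correct for almost all couplings. Those without accumulation are nonetheless robust. In cases (ii) and (iii), the tuning concerns only the fastest-growing terms of the potential, and all terms within Eq.~\eqref{eq:W} are arbitrary.

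The moment bounds of~\cite{Vacuum,EP} quantise a classical conservation law. In contrast, Eq.~\eqref{eq:coercive} has no classical counterpart, because a ghostly energy shell contains points above every position $(x,y)$. It arises because the two separated quantisation conditions cannot be met together at high excitation and low energy. This resembles Simon's ghost-free examples, whose spectra are discrete despite an infinite classical phase-space volume~\cite{Simon}. Discreteness also makes every survival probability almost periodic in time, so no state decays. It further removes the obstacle to analytic perturbation theory stressed in~\cite{MN}, namely the lack of isolated eigenvalues.

Several questions remain. We have not decided whether the null set in case (vi) is empty. Showing this by our method would require Eq.~\eqref{eq:target} for individual couplings, a problem about lattice points very close to a curve. We make no claim about the classical stability of the perturbed models, nor about the quantum limit $\epsilon\to0$ in which the stabilising potential $V$ is removed. Our arguments also use that each sector has one degree of freedom, and we do not know whether Eq.~\eqref{eq:coercive} has an analogue for more.

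\end{document}
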